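# A short proof of the Lifshits–Setterqvist theorem on the energy of Brownian taut strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifshits and Setterqvist proved a law of large numbers, almost surely and in every $L_q$, for the least energy of a function that stays within a fixed distance of a Wiener path. We derive their theorem from the classical strong law for i.i.d. variables and one pathwise lemma, proved with the intermediate value theorem. The same argument gives a bounded error term for the mean energy and applies to fractional Brownian motion.

## 1. Introduction

Let $W$ be a Wiener process. The *energy* of an absolutely continuous function $h$ on an interval is $\int h'(u)^2\,du$. For $T,r>0$, let $I_W(T,r)^2$ be the infimum of the energy over absolutely continuous $h$ on $[0,T]$ such that
$$h(0)=0,\qquad |h(u)-W(u)|\le r\quad(0\le u\le T).$$
Define $I_W^0(T,r)^2$ in the same way, with the extra constraint $h(T)=W(T)$. We prove the following, which is Theorems 1.1 and 1.2 of [1].

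**Theorem 1 (Lifshits–Setterqvist).** *There is a constant $\mathcal C\in(0,\infty)$ such that*
$$\frac r{\sqrt T}\,I_W(T,r)\to\mathcal C\qquad\text{and}\qquad\frac r{\sqrt T}\,I_W^0(T,r)\to\mathcal C$$
*in $L_q$ for every $q>0$ as $r/\sqrt T\to0$, and almost surely for each fixed $r>0$ as $T\to\infty$.*

### Previous work

The proof in [1] first obtains the asymptotics of the mean fixed-end energy by subadditivity. It transfers them to the free-end problem by widening the tube from $r$ to $r+\delta$. It then applies the Gaussian concentration inequality, which gives convergence of medians, convergence in $L_q$, and almost sure convergence along geometric sequences. The almost sure statement for $I_W^0$ needs a second use of concentration and of widening.

Schertzer [2] found a renewal structure in the minimizer, using the Neveu–Pitman decomposition of Brownian motion. He obtained a law of large numbers for more general energies, and a central limit theorem. To pass from convergence in probability to almost sure convergence, he refers to the argument of [1].

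Lifshits and Podchishchailov [3] found the limiting distribution of the slope of the minimizer and showed that $\mathcal C=\pi/\sqrt{24}$. They use [2] and the asymptotics of the truncated variation of Brownian motion with drift. Random walks and tubes of variable width are treated in [4, 5].

### What is new

The contribution is the proof in Section 2. Its key step, Lemma 2, pins both ends of any function in the tube **without widening the tube**, at an additive cost that depends only on the path near those ends. The energy is then trapped between two i.i.d. sums whose means per unit time are arbitrarily close.

Apart from the defining properties and scaling of $W$, the probabilistic tools are the reflection principle, the Borel–Cantelli lemma, the i.i.d. strong law and uniform integrability. The proof uses no concentration inequality, renewal theory, subadditive limit theorem, or structural property of the minimizer. Like [1], it does not compute $\mathcal C$. Section 3 gives two by-products.

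Several ingredients have precedents. Scaling, polygonal approximation and concatenation of fixed-end functions appear in [1]. Linear corrections on a unit interval appear in [1, 3], where they widen the tube. Free-end lower bounds and switching between curves at a crossing appear in [2]. Pairing a subadditive functional with a nearby superadditive one is the idea of Dirichlet–Neumann bracketing, and of the boundary functionals of Redmond and Yukich [6].

## 2. Proof of Theorem 1

The process $W_r(u)=W(r^2u)/r$ is again a Wiener process, and the map $h\mapsto h(r^2\,\cdot)/r$ preserves energy. Hence $I_W(T,r)=I_{W_r}(T/r^2,1)$ path by path, and likewise for $I^0$. So it suffices to take $r=1$ and let $T\to\infty$.

### Step 1. Two-sided bounds

A *string* on $[s,t]$ is an absolutely continuous function $h$ with $|h-W|\le1$ on $[s,t]$. It is *pinned* if $h(s)=W(s)$ and $h(t)=W(t)$. Let $A(s,t)$ be the infimum of the energy over all strings on $[s,t]$, and let $B(s,t)$ be the infimum over pinned strings. Both depend only on the increments of $W$ on $[s,t]$, and
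$$A(0,T)\le I_W(T,1)^2\le I_W^0(T,1)^2=B(0,T).\tag{1}$$
Strings can be restricted to subintervals, and pinned strings can be concatenated. So for $L>0$ and $n=\lfloor T/L\rfloor$,
$$\sum_{k=0}^{n-1}A\big(kL,(k+1)L\big)\ \le\ A(0,T)\ \le\ \sum_{k=0}^{n}B\big(kL,(k+1)L\big).\tag{2}$$

### Step 2. The cost of pinning

For an integer $j\ge0$, let $N_j$ be the least positive integer $m$ such that
$$|W(u)-W(v)|\le1\quad\text{whenever }u,v\in[j,j+2]\text{ and }|u-v|\le1/m.$$
For $t\ge0$ put $Z(t)=(N_{\lfloor t\rfloor}+1)^2$. The law of $Z(t)$ does not depend on $t$.

If $N_0>m$, then on one of the intervals $[i/m,(i+2)/m]$, $0\le i<2m$, the path moves more than $1/2$ from its value at the left endpoint. By the reflection principle,
$$\mathbb P(N_0>m)\le2m\,\mathbb P\Big(\max_{[0,2/m]}|W|>\tfrac12\Big)\le4m\,e^{-m/16}.\tag{3}$$
So $Z(0)$ has all moments. In particular $\sum_j\mathbb P(Z(j)>\varepsilon j)<\infty$ for every $\varepsilon>0$, and the Borel–Cantelli lemma gives
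$$Z(t)/t\to0\quad\text{a.s.}\tag{4}$$

**Lemma 2.** *For $s\ge0$ and $t\ge s+2$,*
$$B(s,s+1)\le Z(s)\qquad\text{and}\qquad B(s,t)\le A(s,t)+Z(s)+Z(t-1).$$

*Proof.* Let $m=N_{\lfloor s\rfloor}$. Let $g$ be the polygon that interpolates $W$ at the points $s+i/m$, $0\le i\le m$. Each value $g(u)$ is a convex combination of values of $W$ at times within $1/m$ of $u$, so $|g-W|\le1$. Also $|g'|\le m$. Thus $g$ is a pinned string on $[s,s+1]$ with energy at most $m^2$, which proves the first inequality.

Now let $h$ be any string on $[s,t]$. Suppose that $h(s)\ge W(s)$; the other case is symmetric. Tilt the polygon upwards:
$$f(u)=g(u)+(u-s),\qquad s\le u\le s+1.$$
Then
$$f(s)=W(s)\le h(s),\qquad f(s+1)=W(s+1)+1\ge h(s+1).$$
So there is a first time $\tau\in[s,s+1]$ at which $f(\tau)=h(\tau)$. On $[s,\tau]$ we have
$$W-1\le g\le f\le h\le W+1.$$
Replacing $h$ by $f$ on $[s,\tau]$ therefore gives a string that starts at $W(s)$. Since $|f'|\le m+1$, the energy increases by at most $Z(s)$.

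The same operation on $[t-1,t]$, with time reversed, pins the right end at a cost of at most $Z(t-1)$. Take the infimum over $h$. $\square$

For $T\ge2$, Lemma 2 and (2) with $L=1$ give $B(0,T)\le Z(0)+Z(T-1)+\sum_{k=0}^{\lfloor T\rfloor}Z(k)$. Hence
$$\|B(0,T)\|_{L_p}\le(T+3)\,\|Z(0)\|_{L_p}<\infty\qquad(T\ge2,\ 1\le p<\infty).\tag{5}$$

### Step 3. The strong law

For $L\ge2$ put
$$a_L=\mathbb E\,A(0,L),\qquad b_L=\mathbb E\,B(0,L),\qquad c=2\,\mathbb E\,Z(0).$$
These numbers are finite, and $b_L\le a_L+c$ by Lemma 2. Each of the two sums in (2) has i.i.d. terms. The strong law of large numbers gives, almost surely,
$$\frac{a_L}L\le\liminf_{T\to\infty}\frac{A(0,T)}T\le\limsup_{T\to\infty}\frac{A(0,T)}T\le\frac{b_L}L\le\frac{a_L}L+\frac cL.\tag{6}$$

Define $\mathcal C\ge0$ by $\mathcal C^2=\sup\{a_L/L: L=2,3,\dots\}$. Almost surely, (6) holds for all these $L$ at once. Then the lower limit is at least $\mathcal C^2$, and the upper limit is at most $\mathcal C^2+c/L$ for every such $L$. So $A(0,T)/T\to\mathcal C^2$ almost surely.

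The constant is finite, since $\mathcal C^2\le b_2/2$ by (6). It is also positive. Indeed, every string on $[0,2]$ has $|h(2)-h(0)|\ge|W(2)|-2$, so the Cauchy–Schwarz inequality gives
$$a_2\ge\tfrac12\,\mathbb E\,(|W(2)|-2)_+^2>0.$$

By Lemma 2 and (4), $(B(0,T)-A(0,T))/T\to0$ almost surely. So by (1), both $I_W(T,1)/\sqrt T$ and $I_W^0(T,1)/\sqrt T$ tend to $\mathcal C$ almost surely. By (1) and (5), these variables are bounded in every $L_p$, $p<\infty$, uniformly in $T\ge2$. Their $q$-th powers are therefore uniformly integrable, and the convergence also holds in $L_q$ for every $q>0$. This proves Theorem 1. $\blacksquare$

*Note on measurability.* All the infima above are lower semicontinuous, hence Borel, functions of the path. To see this, let $w_n\to w$ uniformly on $[s,t]$, and let $h_n$ be admissible for $w_n$ with energy at most $M$. Along a subsequence, $h_n(s)$ converges and $h_n'$ converges weakly in $L^2[s,t]$. The pointwise limit of this subsequence is admissible for $w$ and has energy at most $M$.

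## 3. Two by-products

### The mean energy up to a bounded error

**Corollary 3.** *With the absolute constant $c$ of Step 3, for all $r>0$ and $T\ge2r^2$,*
$$\big|\mathbb E\,I_W(T,r)^2-\mathcal C^2T/r^2\big|\le c,\qquad\big|\mathbb E\,I_W^0(T,r)^2-\mathcal C^2T/r^2\big|\le c.$$

*Proof.* Put $L=T/r^2$. By scaling and (1), both expectations lie in $[a_L,b_L]$. By (6), which holds for every real $L\ge2$, so does $\mathcal C^2L$. This interval has length at most $c$. $\square$

With the value of $\mathcal C$ found in [3], both mean energies equal $\pi^2T/(24r^2)+O(1)$.

### Fractional Brownian motion

Section 8 of [1] proposes extending the theorem to fractional Brownian motion. It points out that the proofs there benefit from the energy being the squared norm of the reproducing kernel space of $W$. Our proof does not use this fact. A variant for fractional Brownian motion, with a quadratic penalty in place of the tube, is solved in [7]. I am not aware of an earlier result for the tube.

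**Theorem 4.** *Let $X$ be a standard fractional Brownian motion with Hurst index $H\in(0,1)$. There is $\mathcal C_H\in(0,\infty)$ such that*
$$\frac{r^{1/H-1}}{\sqrt T}\,I_X(T,r)\to\mathcal C_H\qquad\text{and}\qquad\frac{r^{1/H-1}}{\sqrt T}\,I_X^0(T,r)\to\mathcal C_H$$
*in $L_q$ for every $q>0$ as $r/T^H\to0$, and almost surely for each fixed $r>0$ as $T\to\infty$.*

*Proof.* Inequalities (1) and (2) and Lemma 2 hold for every continuous path starting at $0$. The process $X$ has stationary increments, and $\mathbb P(|X(2)|>2)>0$. So only three points of Section 2 change.

*Scaling.* Put $\lambda=r^{1/H}$. The process $X_r(u)=X(\lambda u)/r$ has the law of $X$, and the map $h\mapsto h(\lambda\,\cdot)/r$ multiplies energy by $\lambda/r^2$. Thus
$$\frac{r^{1/H-1}}{\sqrt T}\,I_X(T,r)=\frac{I_{X_r}(T/\lambda,1)}{\sqrt{T/\lambda}},$$
and likewise for $I^0$. We may again take $r=1$.

*The tail bound.* By self-similarity, the first inequality in (3) becomes
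$$\mathbb P(N_0>m)\le2m\,\mathbb P\Big(\max_{[0,1]}|X|>\tfrac12(m/2)^H\Big).$$
The supremum norm of a continuous centred Gaussian process on $[0,1]$ has all moments, by Fernique's theorem [8]. So the right side decays faster than any power of $m$, and $Z(0)$ has all moments.

*The strong law.* Let $(\theta_tX)(v)=X(t+v)-X(t)$. For fixed $u,v\ge0$, as $t\to\infty$,
$$\operatorname{Cov}\big(X(u),(\theta_tX)(v)\big)=\tfrac12\Big[(t+v)^{2H}-t^{2H}-|t+v-u|^{2H}+|t-u|^{2H}\Big]=O(t^{2H-2}).$$
So the finite-dimensional laws of the Gaussian pair $(X,\theta_tX)$ converge to those of two independent copies of $X$. Bounded continuous functions of finitely many coordinates are dense in $L^2$ of the law of $X$. Hence each measure-preserving map $\theta_L$, $L>0$, is mixing, and so ergodic.

The terms of each sum in (2) therefore form a stationary ergodic sequence, and they are integrable by (5). Birkhoff's ergodic theorem says that the averages of such a sequence converge almost surely to its mean. This gives (6), and the rest of Step 3 is unchanged. $\square$

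## References

1. M. Lifshits, E. Setterqvist, *Energy of taut strings accompanying Wiener process*, Stochastic Process. Appl. 125 (2015), 401–427. arXiv:1405.1651.
2. E. Schertzer, *Renewal structure of the Brownian taut string*, Stochastic Process. Appl. 128 (2018), 487–504. arXiv:1509.07343.
3. M. A. Lifshits, A. A. Podchishchailov, *Asymptotic distribution of the derivative of the taut string accompanying Wiener process*, arXiv:2411.04690 (2024).
4. M. A. Lifshits, A. A. Siuniaev, *Energy of taut strings accompanying random walk*, Probab. Math. Statist. 41 (2021), 9–23.
5. D. I. Blinova, M. A. Lifshits, *Energy of taut strings accompanying a Wiener process and random walk in a band of variable width*, J. Math. Sci. 268 (2022), 573–588.
6. C. Redmond, J. E. Yukich, *Limit theorems and rates of convergence for Euclidean functionals*, Ann. Appl. Probab. 4 (1994), 1057–1073.
7. Z. Kabluchko, M. Lifshits, *Least energy approximation for processes with stationary increments*, arXiv:1506.08369 (2015).
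8. X. Fernique, *Intégrabilité des vecteurs gaussiens*, C. R. Acad. Sci. Paris Sér. A 270 (1970), 1698–1699.
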